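\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hf}{\widehat f}
\newcommand{\hs}{\widehat\sigma}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{ass}{Assumption}

\title{A short proof of the risk bound\\ for Gaussian estimator selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the rule of Baraud, Giraud and Huet for choosing among arbitrary estimators of the mean of a Gaussian vector when the variance is unknown. We give a short, self-contained proof of their main theorem under the same assumptions. The risk bound is read off a two-sided estimate of the selection criterion. The two bounds on the accuracy index are instances of a single inequality. The estimate of the penalty, which the original proof imports from an earlier paper, follows from one exponential moment. We also show that the numerical constant printed with the theorem needs a correction for some values of the parameters.
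\end{abstract}

\section{Introduction}

\subsection{The setting and the aim}
We observe
\[
Y=f+\eps,\qquad \eps\sim\mathcal N(0,\sigma^2I_n),
\]
where both $f\in\R^n$ and $\sigma^2>0$ are unknown. A family $\{\hf_\lambda,\ \lambda\in\Lambda\}$ of estimators of $f$ has been computed from $Y$, and one of them must be chosen without fresh data. The family may be uncountable, and nothing is known about the way it was built.

Baraud, Giraud and Huet (2010), hereafter BGH, make this choice by projecting the candidates onto linear spaces and minimizing a penalized criterion. Their Theorem~1 bounds the risk of the result. Our aim is to prove this theorem more simply.

\subsection{The motivation}
The results of BGH on aggregation, linear smoothers and variable selection all rest on this theorem. It has two parts. The first bounds the risk in terms of a random accuracy index. The second bounds this index in terms of dimensions and weights, and is the one that makes the result usable. The penalty is defined only implicitly, and a complete proof of the second part is at present spread over two papers.

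\subsection{A look at the literature}
Penalized selection among Gaussian linear models was analyzed by Birg\'e and Massart (2001) for a known variance. Baraud, Giraud and Huet (2009) treated an unknown variance and introduced the penalty used below. The extension to arbitrary estimators, due to BGH, is presented under the name LinSelect by Giraud, Huet and Verzelen (2012); see also Giraud (2021).

The closest earlier proof, and the simplest complete one known to us, is that of BGH (Section~7.1). For the first part, it picks a nearly optimal space for each estimator, compares the selected estimator with a competitor, and bounds the two noise terms that arise. For the second part, it gives separate arguments for non-random and for random spaces. Both arguments invoke Proposition~4 of Baraud {\it et al} (2009). There, the order of magnitude of the penalty is deduced from two sharp explicit estimates, one for the space $\{0\}$ and one for the other spaces.

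We borrow several ideas. Adjoining $f$ to each space, summing positive parts of differences of $\chi^2$ variables, and bounding a residual sum of squares by the residual of the candidate all come from BGH and Baraud {\it et al} (2009). Two-sided comparisons of empirical and true excess risks are a standard device, see Bartlett and Mendelson (2006). Lemma~\ref{lem-pen} is an application of Chernoff's method, which Baraud, Huet and Laurent (2003) used in a similar way for Fisher quantiles.

\subsection{What is simpler here?}
The first simplification is that the theorem needs only a crude bound on the penalty. We get it by inserting the inequality $y_+\le e^{3y/8}$ into the equation that defines the penalty. This takes a few lines, has no special cases, and replaces the appeal to Proposition~4 of the 2009 paper.

The second is that random and non-random spaces need not be distinguished. We bound the accuracy index for each outcome $Y$, with a remainder that does not depend on the space. The expectation of this remainder is computed from the variance of a $\chi^2$ variable. The resulting inequality contains both bounds of BGH.

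The third concerns the risk bound. Its probabilistic input is that of BGH, but we apply it to one candidate at a time and bound the criterion from both sides. The infimum over the spaces then passes through the inequalities. No nearly optimal spaces have to be chosen, and the selected estimator appears only in the last step.

Beyond Euclidean geometry, we use only the independence of orthogonal Gaussian projections and the first two moments and Laplace transform of the $\chi^2$ law.

Section~\ref{sec-main} recalls the procedure and states the theorem, and Section~\ref{sec-proof} contains the whole proof. The Appendix concerns the printed constant and is not used in the proof.

\section{The procedure and the main result}\label{sec-main}

\subsection{The procedure}
We write $\Pi_S$ for the orthogonal projection onto $S$ and $y_+$ for $y\vee0$. The procedure uses a family $\bS$ of linear subspaces of $\R^n$ and two maps $\Delta,\pen:\bS\to\R_+$. Each $\hf_\lambda$ comes with a subfamily $\bS_\lambda\subset\bS$, which may depend on $Y$.

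For $S\in\bS$ of dimension $D\le n-2$, let $U$ and $V$ be independent $\chi^2$ variables with $D+1$ and $n-D-1$ degrees of freedom. Let $\rho(S)\ge0$ be the solution of
\begin{equation}\label{def-rho}
\E\big[(U-\rho(S)V)_+\big]=e^{-\Delta(S)}.
\end{equation}
It exists and is unique, because the left-hand side decreases continuously from $D+1$ to $0$ as a function of $\rho(S)$. We set
\[
\pen_\Delta(S)=(n-D)\rho(S),\qquad d(S)=D\vee\Delta(S),\qquad
\hs_S^2=\frac{\norm{Y-\Pi_SY}^2}{n-D}.
\]
The assumptions are those of BGH, with the same numbering.

\begin{ass}\label{A1}
$\bS$ is at most countable, and its members have dimension at most $n-2$.
\end{ass}
\begin{ass}\label{A2}
The sum $\Sigma=\sum_{S\in\bS}e^{-\Delta(S)}$ is finite.
\end{ass}
\begin{ass}\label{A3}
For some $\kappa\in(0,1)$, we have $1\le d(S)\le\kappa n$ on $\bS$.
\end{ass}
\begin{ass}\label{A4}
For some $K>1$, we have $\pen\ge K\pen_\Delta$ on $\bS$.
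\end{ass}

For $\alpha>0$, the criterion and the accuracy index are
\begin{align}
\crit_\alpha(\hf_\lambda)&=\inf_{S\in\bS_\lambda}\Big[\norm{Y-\Pi_S\hf_\lambda}^2+\alpha\norm{\hf_\lambda-\Pi_S\hf_\lambda}^2+\pen(S)\hs_S^2\Big],\label{def-crit}\\
A(\hf_\lambda,\bS_\lambda)&=\inf_{S\in\bS_\lambda}\Big[\norm{\hf_\lambda-\Pi_S\hf_\lambda}^2+\pen(S)\hs_S^2\Big].\label{def-A}
\end{align}

\subsection{The main result}
Let us set
\[
\gamma=\frac1\alpha+\frac K{K-1},\qquad M=\alpha+2+\frac2K,\qquad C=\frac1{\gamma\,(M\vee 2K)}.
\]

\begin{thm}[Baraud, Giraud and Huet]\label{main}
Suppose that Assumptions~\ref{A1}, \ref{A2} and~\ref{A4} hold, and let $\alpha>0$ and $\delta\ge0$.

\smallskip\noindent
(i) If $\crit_\alpha(\hf_{\widehat\lambda})\le\inf_{\lambda\in\Lambda}\crit_\alpha(\hf_\lambda)+\delta$, then
\begin{align}
C\,\E\norm{f-\hf_{\widehat\lambda}}^2
&\le\E\inf_{\lambda\in\Lambda}\Big[\norm{f-\hf_\lambda}^2+A(\hf_\lambda,\bS_\lambda)\Big]+\Sigma\sigma^2+\delta\label{risk1}\\
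&\le\inf_{\lambda\in\Lambda}\Big[\E\norm{f-\hf_\lambda}^2+\E A(\hf_\lambda,\bS_\lambda)\Big]+\Sigma\sigma^2+\delta,\label{risk2}
\end{align}
where the infimum in \eqref{risk1} is assumed to be measurable.

\smallskip\noindent
(ii) Suppose also that Assumption~\ref{A3} holds and that $\pen=K\pen_\Delta$. There is $C'>0$, depending only on $\kappa$ and $K$, such that for every $\lambda\in\Lambda$,
\begin{equation}\label{acc}
C'\,\E A(\hf_\lambda,\bS_\lambda)\le\E\norm{f-\hf_\lambda}^2+\E\inf_{S\in\bS_\lambda}\Big[\norm{\hf_\lambda-\Pi_S\hf_\lambda}^2+d(S)\sigma^2\Big].
\end{equation}
In particular, the last term of \eqref{acc} may be replaced
\begin{itemize}
\item by $\inf_{S\in\bS_\lambda}\big[\E\norm{\hf_\lambda-\Pi_S\hf_\lambda}^2+d(S)\sigma^2\big]$, if $\bS_\lambda$ is non-random;
\item by $\E\big[d(\widehat S_\lambda)\big]\sigma^2$, if $\hf_\lambda\in\widehat S_\lambda\in\bS_\lambda$ almost surely for some possibly random space $\widehat S_\lambda$.
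\end{itemize}
\end{thm}

Two comments are in order. First, the two items in (ii) are the bounds stated by BGH. Inequality~\eqref{acc} is stronger: it also covers random families $\bS_\lambda$ whose members only approximate $\hf_\lambda$.

Second, the value of $C$ printed in arXiv:1007.2096 is $(\gamma M)^{-1}$. Ours is the same when $2K\le M$. This holds for every $\alpha$ if $K\le(1+\sqrt5)/2$, and so for the choice $K=1.1$ recommended there. When $2K>M$, the original argument does not give the printed value either: it bounds the expected remainder by $2K\Sigma\sigma^2$, and the factor $2K$ is dropped in the conclusion. Inequality~\eqref{path} below yields the printed constant for all $K$ and $\alpha$ once $\Sigma$ is replaced by $2K\Sigma/M$. Some correction of this kind is unavoidable.

\begin{prop}\label{prop-cst}
There are values of $K$ and $\alpha$, and an example satisfying Assumptions~\ref{A1} to~\ref{A4}, for which \eqref{risk1} is false with $(\gamma M)^{-1}$ in place of $C$.
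\end{prop}

\section{Proofs}\label{sec-proof}

\subsection{Proof of Theorem~\ref{main}, part (i)}

\begin{lemma}\label{lem-noise}
There is a random variable $Z\ge0$ with $\E Z=\Sigma\sigma^2$ such that, for all $S\in\bS$ and $g\in S$,
\[
2\,|\langle\eps,f-g\rangle|\le K^{-1}\norm{f-g}^2+\pen(S)\hs_S^2+KZ.
\]
\end{lemma}

\begin{proof}
For each $S$, fix a space $T$ of dimension $\dim(S)+1$ that contains $S$ and $f$. Set
\[
U_S=\norm{\Pi_T\eps}^2,\qquad V_S=\norm{\eps-\Pi_T\eps}^2,\qquad Z=\sum_{S\in\bS}\big(U_S-\rho(S)V_S\big)_+.
\]
The pair $(U_S,V_S)/\sigma^2$ has the law of $(U,V)$ in \eqref{def-rho}, so $\E Z=\Sigma\sigma^2$. Since $T$ contains $f$ and $S$, we have $V_S=\norm{Y-\Pi_TY}^2\le\norm{Y-\Pi_SY}^2$. Assumption~\ref{A4} then gives
\[
KU_S\le K\rho(S)V_S+KZ\le\pen(S)\hs_S^2+KZ.
\]
Finally $f-g\in T$, so $2|\langle\eps,f-g\rangle|=2|\langle\Pi_T\eps,f-g\rangle|\le K^{-1}\norm{f-g}^2+KU_S$.
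\end{proof}

Fix $\lambda$ and $S\in\bS_\lambda$, and write $h=\hf_\lambda$ and $g=\Pi_Sh$. The bracket in \eqref{def-crit} equals $\norm\eps^2+Q$, where
\[
Q=\norm{f-g}^2+2\langle\eps,f-g\rangle+\alpha\norm{h-g}^2+\pen(S)\hs_S^2.
\]
Lemma~\ref{lem-noise} bounds $Q$ from both sides:
\begin{align*}
Q+KZ&\ge(1-K^{-1})\norm{f-g}^2+\alpha\norm{h-g}^2\ \ge\ \gamma^{-1}\norm{f-h}^2,\\
Q-KZ&\le(1+K^{-1})\norm{f-g}^2+\alpha\norm{h-g}^2+2\,\pen(S)\hs_S^2\\
&\le M\Big[\norm{f-h}^2+\norm{h-g}^2+\pen(S)\hs_S^2\Big].
\end{align*}
The first bound ends with the inequality $\norm{u+v}^2\le(a^{-1}+b^{-1})(a\norm u^2+b\norm v^2)$ for $a,b>0$, and the second with $\norm{f-g}^2\le2\norm{f-h}^2+2\norm{h-g}^2$. Taking the infimum over $S\in\bS_\lambda$, we get for all $\lambda$ at once
\[
\gamma^{-1}\norm{f-\hf_\lambda}^2-KZ\ \le\ \crit_\alpha(\hf_\lambda)-\norm\eps^2\ \le\ M\Big[\norm{f-\hf_\lambda}^2+A(\hf_\lambda,\bS_\lambda)\Big]+KZ.
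\]
The left inequality at $\widehat\lambda$, the definition of $\widehat\lambda$ and the right inequality give
\begin{equation}\label{path}
\gamma^{-1}\norm{f-\hf_{\widehat\lambda}}^2\le M\inf_{\lambda\in\Lambda}\Big[\norm{f-\hf_\lambda}^2+A(\hf_\lambda,\bS_\lambda)\Big]+2KZ+\delta.
\end{equation}
Taking expectations and dividing by $M\vee2K$ proves \eqref{risk1}, and \eqref{risk2} follows.\qed

\subsection{Proof of Theorem~\ref{main}, part (ii)}

\begin{lemma}\label{lem-pen}
Under Assumptions~\ref{A1} and~\ref{A3}, we have $\rho(S)\le c_\kappa\,d(S)/n$ for all $S\in\bS$, where $c_\kappa=\frac43e^{10/(1-\kappa)}$.
\end{lemma}

\begin{proof}
Write $D,d,\Delta,\rho$ for the quantities attached to $S$. Since $3/8>1/e$, we have $y_+\le e^{3y/8}$ for all real $y$. By \eqref{def-rho} and the Laplace transform of the $\chi^2$ law,
\[
e^{-\Delta}\le\E\big[e^{3U/8}\big]\,\E\big[e^{-3\rho V/8}\big]=2^{D+1}\,(1+3\rho/4)^{-(n-D-1)/2}.
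\]
The assumptions give $D+1\le2d$ and $n-D-1\ge(n-D)/2\ge(1-\kappa)n/2$. Hence
\[
\log(1+3\rho/4)\le\frac{2\Delta+2(D+1)\log2}{n-D-1}\le\frac{10}{1-\kappa}\cdot\frac dn.
\]
We conclude with the convexity bound $e^{bu}-1\le ue^b$, for $b=10/(1-\kappa)$ and $u=d/n\in[0,1]$.
\end{proof}

Write $h=\hf_\lambda$, $c=3Kc_\kappa$ and $W=\norm\eps^2/(n\sigma^2)$. For any $S\in\bS$, the point of $S$ closest to $Y$ is $\Pi_SY$, so
\begin{align*}
\pen(S)\hs_S^2&=K\rho(S)\norm{Y-\Pi_SY}^2\le K\rho(S)\norm{\eps+(f-h)+(h-\Pi_Sh)}^2\\
&\le c\,\Big[d(S)\sigma^2W+\norm{f-h}^2+\norm{h-\Pi_Sh}^2\Big],
\end{align*}
by Lemma~\ref{lem-pen} and $d(S)\le n$. The inequality $(W-3)^2\ge0$ reads $W\le2+(W-1)^2/4$. Therefore
\[
d(S)\,W\le2d(S)+R,\qquad\text{where } R=n(W-1)^2/4.
\]
The remainder $R$ does not depend on $S$, and $\E R=1/2$ because $W$ has mean $1$ and variance $2/n$. Let $B$ be the infimum in \eqref{acc}. Inserting the last two displays in \eqref{def-A} gives
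\[
A(h,\bS_\lambda)\le c\norm{f-h}^2+(1+2c)B+c\sigma^2R.
\]
Since $d\ge1$ on $\bS$, we have $\sigma^2\E R\le\sigma^2\le\E B$. Taking expectations proves \eqref{acc} with $C'=(1+3c)^{-1}$. The two particular cases follow by evaluating the infimum $B$ at a fixed $S\in\bS_\lambda$ and at $\widehat S_\lambda$, respectively.\qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Baraud, Y., Giraud, C. and Huet, S. (2009). Gaussian model selection with an unknown variance. {\it Ann. Statist.} {\bf 37}, 630--672.
\item Baraud, Y., Giraud, C. and Huet, S. (2010). Estimator selection in the Gaussian setting. arXiv:1007.2096. Journal version: {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50} (2014), 1092--1119. Numbering and constants are quoted from the arXiv version.
\item Baraud, Y., Huet, S. and Laurent, B. (2003). Adaptive tests of linear hypotheses by model selection. {\it Ann. Statist.} {\bf 31}, 225--251.
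\item Bartlett, P.\,L. and Mendelson, S. (2006). Empirical minimization. {\it Probab. Theory Related Fields} {\bf 135}, 311--334.
\item Birg\'e, L. and Massart, P. (2001). Gaussian model selection. {\it J. Eur. Math. Soc.} {\bf 3}, 203--268.
\item Giraud, C. (2021). {\it Introduction to High-Dimensional Statistics}, 2nd ed. Chapman and Hall/CRC.
\item Giraud, C., Huet, S. and Verzelen, N. (2012). High-dimensional regression with unknown variance. {\it Statist. Sci.} {\bf 27}, 500--518.
\end{list}

\section{Appendix}

\subsection{Proof of Proposition~\ref{prop-cst}}
Take $\sigma=1$, $\delta=0$, $K>1$, $\alpha>0$, and integers $J\ge1$ and $n\ge4K^2\vee(J+2)$. Let $e_0,\dots,e_J$ be orthonormal and let $f=2Ke_0$. The family $\bS$ consists of the lines $S_0=\R e_0$ and $S_j=\R(e_0-e_j)$ for $1\le j\le J$. We take $\Delta=0$ and $\pen=K\pen_\Delta$. All four assumptions hold, with $\kappa=1/2$ and $\Sigma=J+1$. The function $\pen_\Delta$ takes a single value $p$, and Lemma~\ref{lem-pen} shows that $p$ is at most the numerical constant $c_*=c_{1/2}$.

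Let $k$ maximize $\langle\eps,e_j\rangle$ over $1\le j\le J$, and let $\mu_J$ be the expectation of this maximum. Set
\[
a=f-\Pi_{S_k}f=K(e_0+e_k),\qquad G=\norm{\eps+a}^2-\norm\eps^2-Kp\,\hs_{S_0}^2.
\]
Since $f\in S_0$, we have $\E\hs_{S_0}^2=1$, and so $\E G=2K^2+2K\mu_J-Kp$. Consider the two candidates
\[
\hf_1=f-a/2,\quad\bS_1=\{S_k\},\qquad\qquad\hf_2=f+\sqrt{G_+/\alpha}\;e_1,\quad\bS_2=\{S_0\}.
\]
They are functions of $Y$, because $f$ stands here for the fixed vector $2Ke_0$ and $\eps$ for $Y-2Ke_0$.

We have $\Pi_{S_k}\hf_1=f-a$ and $\Pi_{S_0}\hf_2=f$. On the event $\{G>0\}$, it follows that
\[
\crit_\alpha(\hf_2)=\norm{\eps+a}^2<\crit_\alpha(\hf_1),
\]
so $\hf_2$ is selected and the loss is $G/\alpha$. Hence
\[
\alpha\,\E\norm{f-\hf_{\widehat\lambda}}^2\ge\E G_+\ge2K^2+2K\mu_J-Kc_*.
\]
On the other hand, $\E\hs_{S_k}^2\le\E\norm Y^2/(n-1)=(n+4K^2)/(n-1)\le3$, which gives
\[
\E\Big[\norm{f-\hf_1}^2+A(\hf_1,\bS_1)\Big]=K^2+Kp\,\E\hs_{S_k}^2\le K^2+3Kc_*.
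\]
If \eqref{risk1} always held with the constant $(\gamma M)^{-1}$, we would have, for all $\alpha$, $K$ and $J$,
\[
2K^2+2K\mu_J-Kc_*\le\alpha\gamma M\,\big(K^2+3Kc_*+J+1\big).
\]
Let $\alpha\to0$, so that $\alpha\gamma M\to2+2/K$. Then subtract $2K^2$, divide by $K$ and let $K\to\infty$. This leaves $2\mu_J\le2+7c_*$ for every $J$. But $\mu_J$ is the expected maximum of $J$ independent standard Gaussian variables and tends to infinity, a contradiction.\qed

\end{document}
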